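\documentclass[prd,aps,onecolumn,a4paper,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\nn}{\nonumber}
\newcommand{\ord}{\mathcal{O}}

\begin{document}

\title{Effective-one-body tidal potentials of every multipolar order beyond leading order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Effective-one-body (EOB) models of binary neutron stars contain one tidal potential for each
multipole $\ell$ and each parity. For $\ell\ge4$ these potentials have been available only at
leading order. This article gives the gravitoelectric potential through next-to-next-to-leading
order, and the gravitomagnetic one through next-to-leading order, in closed form for every $\ell$
and every mass ratio. The dependence on the masses is polynomial, and we fix it with three
solvable configurations: a light deformable body, a heavy deformable body, and a
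self-accelerating pair with masses of opposite sign. The only tidal input is one known
quadrupolar coefficient, and the known octupolar coefficients are recovered as a check. We also
obtain the first term of the self-force-resummed potential exactly in the field strength, for
every $\ell$ and both parities. Its light-ring pole is simple only for $\ell\le4$, and has order
$2\lfloor(\ell-1)/2\rfloor-1$ for all $\ell\ge3$.
\end{abstract}

\maketitle

\section{Introduction}

Measuring the neutron-star equation of state with gravitational waves calls for a description of
tides that remains accurate at small separations, where high multipoles and relativistic
corrections grow together. In the effective-one-body (EOB) formalism~\cite{BD99}, each tidal
multipole adds a term to the radial potential $A$. This term is the product of a leading-order
(LO) power law and an amplification factor $\hat A^{(\ell\pm)}$~\cite{DN10}, where $+$ and $-$
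denote the gravitoelectric and gravitomagnetic sectors. The next-to-leading-order (NLO)
quadrupolar correction was found in Refs.~\cite{DN10,VF}. Bini, Damour and Faye~\cite{BDF}
computed the $(2+)$ and $(3+)$ factors at next-to-next-to-leading order (NNLO), that is, at
relative second post-Newtonian (PN) order, and the $(2-)$ factor at NLO; see also
Ref.~\cite{HFB}. Gravitational self-force (GSF) data~\cite{Dolan,Nolan} then led to resummed
factors for $\ell=2$~\cite{BD14} and, in the work of Akcay {\it et al.}~\cite{Akcay}, for
$(3+)$. Among the terms added in Ref.~\cite{Akcay}, the resummed octupole had the largest effect
on the phase. The next multipole was left at $\hat A^{(4+)}=1$.

Later work has mostly raised the accuracy of the lowest multipoles. The $(2+)$ sector is known at
relative 3PN order~\cite{Mandal}. Scattering is known at NNLO in $G$ for $\ell=2$~\cite{Jakobsen}
and at NLO in $G$ for $\ell=3$~\cite{KLP}, and Schulze {\it et al.}~\cite{Schulze} have used
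these results to improve the EOB tidal sector. Higher multipoles have been treated at leading
order in $G$~\cite{BDG,Bern}, and methods exist for test-body scattering at all orders in
$G$~\cite{CSS}. For bound orbits and general $\ell$, Henry~\cite{Henry} recently gave the LO
gravitomagnetic Lagrangian and the LO periastron advance. The general 1PN
formalisms~\cite{DSX,RF} contain the NLO gravitoelectric terms implicitly. We know of no NNLO
result for any $\ell\ge4$ at comparable masses. The model of Ref.~\cite{Gamba} includes
gravitoelectric multipoles up to $\ell=8$ and finds that those with $\ell\ge5$ visibly affect the
waveform, but it has only the LO terms for $\ell\ge4$.

In this work we obtain, for all $\ell\ge2$: (i) the gravitoelectric factor at NNLO for any mass
ratio; (ii) the gravitomagnetic factor at NLO for any mass ratio; and (iii) the exact test-body
(0GSF) factors of both parities, with the order of their light-ring poles. Fixing two-body
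coefficients from their polynomial dependence on the masses is an established
strategy~\cite{TF,Damour20}, and the low degree of the quadrupolar coefficients in EOB variables
was noted in Ref.~\cite{BD14}. At NNLO the two extreme-mass-ratio limits leave one coefficient
undetermined for each $\ell$. We read it off Bondi's self-accelerating
dipole~\cite{Bondi,BS,IK}, an exact solution that, to our knowledge, has not been used for this
purpose.

Section~\ref{sec:res} states the results. Section~\ref{sec:eff} discusses their size and their
bearing on GSF resummation, Sec.~\ref{sec:chk} compares them with known results, and
Sec.~\ref{sec:end} concludes. The derivations fill Appendixes~\ref{app:mass}--\ref{app:bondi}.
They are entirely analytical, and PN expansions are treated, as usual, as formal series.

We set $G=c=1$. The deformed body is $A$, its companion is $B$, and $M=m_A+m_B$,
$X_{A,B}=m_{A,B}/M$, $\nu=X_AX_B$. The EOB radius is $r$, with $u=M/r$ and $f=1-2u$.

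\section{Tidal potentials for arbitrary multipoles}
\label{sec:res}

\subsection{Definitions}

Linear adiabatic tides on a nonspinning body are described by the action~\cite{BDF}
\be
S_{\rm T}=\sum_{\ell\ge2}\frac{1}{2\,\ell!}\int d\tau_A
\Big[\mu_A^{(\ell)}J_{\ell+}+\frac{\ell}{\ell+1}\sigma_A^{(\ell)}J_{\ell-}\Big],
\qquad J_{\ell+}=G_LG^L,\quad J_{\ell-}=H_LH^L .
\label{action}
\ee
The tidal moments are the symmetric trace-free (STF) parts of the derivatives of the regularized
Weyl tensor,
\be
G_L=-{\rm STF}\,\nabla_{a_1}\!\cdots\nabla_{a_{\ell-2}}C_{a_{\ell-1}0a_\ell0},\qquad
H_L=2\,{\rm STF}\,\nabla_{a_1}\!\cdots\nabla_{a_{\ell-2}}C^*_{a_{\ell-1}0a_\ell0},
\label{moments}
\ee
projected on the rest frame of $A$ after differentiation. The tidal part of the EOB potential,
in the usual gauge where $A$ alone governs circular orbits, is
\be
A_{\rm T}=-\sum_{\ell\ge2}\Big[\kappa_A^{(\ell+)}u^{2\ell+2}\hat A^{(\ell+)}
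+\kappa_A^{(\ell-)}u^{2\ell+3}\hat A^{(\ell-)}\Big]+(A\leftrightarrow B),
\ee
where $\{\kappa_A^{(\ell+)},\kappa_A^{(\ell-)}\}=(2\ell-1)!!\,(X_B/X_A)M^{-2\ell-1}
\{\mu_A^{(\ell)},8\sigma_A^{(\ell)}\}$.

One family of polynomials appears throughout. Let $s(\tau)$ solve
\be
s''=2e+2b\,s^{-3/2}+2c\,s^{-1/2},\qquad s(0)=1,\quad s'(0)=2,
\label{ode}
\ee
with constant parameters $e,b,c$, and define
\be
T_\ell(e,b,c)=\frac{3(-1)^\ell}{(2\ell-1)!!}\,
\frac{d^{\ell-2}s^{-5/2}}{d\tau^{\ell-2}}\bigg|_{\tau=0}.
\label{Tdef}
\ee
Thus $T_2=T_3=1$ and $T_4=1-(e+b+c)/7$. Counting $e,b$ as first order and $c$ as second order,
\be
T_\ell=1+T_ee+T_bb+T_cc+T_{ee}e^2+T_{be}be+T_{bb}b^2+\dots
\ee
With $Q_\ell=(2\ell)!!/(2\ell-1)!!$ and $S_\ell=\sum_{j=3}^{\ell}(2j+1)^{-1}$,
Appendix~\ref{app:T} gives
\begin{align}
T_e&=-\frac{(\ell-2)(\ell-3)}{2(2\ell-1)}, &
T_{ee}&=\frac{(\ell-2)(\ell-3)(\ell-4)(\ell-5)}{8(2\ell-1)(2\ell-3)},\nn\\
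T_b&=\frac{15}{8}Q_\ell-\ell-3, &
T_{be}&=\frac{(\ell-1)(\ell+3)(\ell-8)}{2(2\ell-1)}-\frac{15(\ell^2-9\ell+6)}{32\ell}Q_\ell,\nn\\
T_c&=\frac{7-\ell}{3}-\frac{5Q_\ell}{4\ell}, &
T_{bb}&=\frac{\ell^2+26\ell+24}{2}-\frac{15(\ell+6)}{8}Q_\ell-\frac32(2\ell+1)S_\ell .
\label{Tcoef}
\end{align}

\subsection{Gravitoelectric and gravitomagnetic terms at any mass ratio}

Our main result is that, for every $\ell\ge2$,
\be
\hat A^{(\ell+)}=1+(\alpha_{10}+\alpha_{11}X_A)\,u
+(\alpha_{20}+\alpha_{21}X_A+\alpha_{22}X_A^2)\,u^2+\ord(u^3\ln u),
\label{main}
\ee
with
\begin{subequations}\label{alphas}
\begin{align}
\alpha_{10}&=4-2\ell+2T_b-T_e,\label{a10}\\
\alpha_{11}&=5\ell-\tfrac{15}{2}-2T_b+4T_e,\label{a11}\\
\alpha_{20}&=2\ell^2-8\ell+9+2(3-2\ell)P_1+P_1^2+2P_2
+\frac{(\ell+1)(\ell+2)}{8\ell(\ell-1)}(1+T_e)^2,\label{a20}\\
\alpha_{22}&=\alpha_{10}+\tfrac12\alpha_{11}(\alpha_{11}-1)+\frac{30\ell+3}{8}
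+\frac{\ell^2+3\ell+6}{2\ell+3}+2B_2-B_1^2,\label{a22}\\
\alpha_{21}&=\varphi_2+\tfrac32\varphi_1+\tfrac{27}{8}-\alpha_{20}-\alpha_{22}.\label{a21}
\end{align}
\end{subequations}
The quantities $P_i$, $B_i$ and $\varphi_i$ come, in this order, from the light-body limit, the
Bondi dipole and the heavy-body limit:
\begin{align}
P_1&=\tfrac12+T_b-\tfrac12T_e,\qquad
P_2=1+3T_b-\tfrac{13}{8}T_e+T_{bb}-\tfrac12T_{be}+\tfrac38T_{ee},\label{P}\\
B_1&=T_b-2T_e,\qquad
B_2=2T_b-8T_e+3T_c+T_{bb}-2T_{be}+4T_{ee},\label{B}\\
\varphi_1&=\frac{9\ell^2-11\ell-8}{2(2\ell-1)},\label{phi1}\\
\varphi_2&=\frac{163\ell^2}{64}-\frac{107\ell}{128}-\frac{49}{8}-\frac{12}{\ell}
+\frac{15}{4(2\ell+3)}+\frac{6475}{1024(2\ell-3)}+\frac{21165}{1024(2\ell-1)}
+\frac{675}{512(2\ell-1)^2}.\label{phi2}
\end{align}
Table~\ref{tab} lists the coefficients for $\ell\le6$.

\begin{table}[t]
\renewcommand{\arraystretch}{1.6}
\setlength{\tabcolsep}{9pt}
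\begin{tabular}{c|ccccc|cc}
\hline\hline
$\ell$&$\alpha_{10}$&$\alpha_{11}$&$\alpha_{20}$&$\alpha_{21}$&$\alpha_{22}$&NLO&NNLO\\
\hline
2&$0$&$\frac52$&$3$&$\frac18$&$\frac{337}{28}$&1.25&6.07\\
3&$-2$&$\frac{15}{2}$&$\frac83$&$-\frac{311}{24}$&$\frac{110}{3}$&1.75&5.35\\
4&$-\frac{29}{7}$&$\frac{171}{14}$&$\frac{330}{49}$&$-\frac{17359}{392}$&$\frac{180343}{2156}$&1.96&5.50\\
5&$-\frac{45}{7}$&$\frac{237}{14}$&$\frac{3919}{245}$&$-\frac{572363}{5880}$&$\frac{194529}{1274}$&2.04&5.50\\
6&$-\frac{680}{77}$&$\frac{3341}{154}$&$\frac{185019}{5929}$&$-\frac{74384143}{426888}$&$\frac{17420693}{71148}$&2.02&5.29\\
\hline\hline
\end{tabular}
\caption{Coefficients of Eq.~\eqref{main}. The rows $\ell=2,3$ agree with Ref.~\cite{BDF}, and
the others are new. The last two columns are the coefficients of $u$ and $u^2$ at equal masses.}
\label{tab}
\end{table}

In the gravitomagnetic sector, $\hat A^{(\ell-)}=1+\alpha_1^{(\ell-)}u+\ord(u^2)$ with
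\be
\alpha_1^{(\ell-)}=X_B\Big[5-2\ell+2T_b-\frac{T_e}{2}\Big]
+X_A\Big[\frac32+\frac{2(\ell-1)(\ell+2)}{\ell+1}+\frac{(\ell-3)(\ell+2)}{4(2\ell-1)}\Big]-\nu .
\label{mag}
\ee
For example, $\alpha_1^{(3-)}=-1+\frac{13}{2}X_A+X_A^2$ and
$\alpha_1^{(4-)}=-\frac{45}{14}+\frac{779}{70}X_A+X_A^2$. The information needed for the first of
these is also contained in the scattering angle of Ref.~\cite{KLP}.

\subsection{Exact 0GSF terms}

For a trigonometric polynomial $F=\sum_{|m|\le\ell}F_me^{im\psi}$, define
\be
\|F\|^2=\sum_m\frac{(\ell+m)!\,(\ell-m)!}{(\ell!)^2}\,|F_m|^2 .
\label{norm}
\ee
Let $\beta^2=u/(1-2u)$, and evaluate $T_\ell$ at
\be
e=-\frac{u\cos^2\psi}{1-3u},\qquad b=\frac{u\,(1-\beta^2\sin^2\psi)}{1-3u},\qquad c=0 .
\label{ebprobe}
\ee
The limits $X_A\to0$ of the amplification factors are then, to all orders in $u$,
\be
\hat A^{(\ell+)\rm 0GSF}=\frac{(1-2u)^\ell}{1-3u}\big\|(1+\beta^2\sin^2\psi)\,T_\ell\big\|^2,
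\qquad
\hat A^{(\ell-)\rm 0GSF}=\frac{(1-2u)^{\ell-1}}{1-3u}\,\frac{2\ell}{\ell+1}
\big\|T_\ell\sin\psi\big\|^2 .
\label{exact}
\ee
Both are rational functions of $u$. For the hexadecapole,
\be
\hat A^{(4+)\rm 0GSF}=\frac{49-350u+939u^2-1130u^3+521u^4}{49(1-3u)},\qquad
\hat A^{(4-)\rm 0GSF}=\frac{1-2u}{1-3u}\Big(1-\frac{59}{14}u+\frac{218}{49}u^2\Big).
\ee
Equations~\eqref{main} and \eqref{exact} combine into a factor that is exact at $X_A=0$, is
correct through NNLO for all $X_A$, and has no adjustable parameter:
\be
\hat A^{(\ell+)}\simeq\hat A^{(\ell+)\rm 0GSF}(u)+X_A(\alpha_{11}u+\alpha_{21}u^2)
+X_A^2\,\alpha_{22}u^2 .
\label{combined}
\ee

\section{Effect of the new terms on the tidal potential}
\label{sec:eff}

\subsection{Size of the corrections}

At equal masses and $u=1/6$, the NNLO factors of Table~\ref{tab} are $1.48$, $1.49$ and $1.48$
for $\ell=4,5,6$. At this separation the new terms therefore make each of these multipoles about
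50\% more attractive than its LO value. The individual powers of $X_A$ are much larger than their
sum. For $\ell=4$ the three NNLO terms are $6.7$, $-22.1$ and $20.9$, so a truncation at first
order in $X_A$ would give the NNLO coefficient the wrong sign.

\subsection{Behavior at the light ring}

The 0GSF terms used in Refs.~\cite{BD14,Akcay} have a simple pole at $u=1/3$. This pattern ends
at $\ell=4$. Appendix~\ref{app:light} shows that, for both parities and all $\ell\ge3$, the pole
of Eq.~\eqref{exact} has order
\be
n_\ell=2\lfloor(\ell-1)/2\rfloor-1 .
\label{pole}
\ee
It is cubic for $\ell=5,6$ and quintic for $\ell=7,8$.

The opposite limit is much milder. At $X_A=1$, Eq.~\eqref{heavy} below writes
$\hat A^{(\ell\pm)}$ as $(1-3u)^{-1/2}$ times a finite sum of squared vacuum modes, which are
regular at $r=3M$. Beyond NNLO the normalization of these modes depends on how adiabatic and
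post-adiabatic coefficients are separated. For any normalization that is finite at the light-ring
frequencies,
\be
\hat A^{(\ell\pm)}\big|_{X_A=1}=\ord\big[(1-3u)^{-1/2}\big].
\ee
The three-term GSF series of Refs.~\cite{BD14,Akcay} instead grows there as $(1-3u)^{-p}$ with
$p\ge4$, before its pole is shifted to an effective light ring. It therefore cannot describe the
light-ring behavior uniformly in $X_A$. This does not determine $p$, because the expansion in
$X_A$ need not commute with the limit $u\to1/3$.

\subsection{Relation to nonlinear tides}

For $\ell\ge4$, other definitions of the tidal moments differ from Eq.~\eqref{moments} by
products of lower moments~\cite{BDF}. For instance,
$G_{abcd}\to G_{abcd}+\varkappa\,G_{\langle ab}G_{cd\rangle}$ adds
$\frac{6}{35}\varkappa X_Bu$ to $\hat A^{(4+)}$. Such a change is equivalent to adding nonlinear
couplings, here $G^{abcd}G_{ab}G_{cd}$, to the action. These couplings have their own
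coefficients, which depend on the star, and they enter at the same orders in $u$ as our
corrections. Our formulas give the complete coefficients of $\mu_A^{(\ell)}$ and
$\sigma_A^{(\ell)}$ in the basis \eqref{moments}. Nonlinear tides must be added in the same
basis.

\section{Comparisons with known results}
\label{sec:chk}

The only tidal coefficient taken from the literature is $\alpha_{22}=337/28$ for
$\ell=2$~\cite{BDF}. The following agreements are therefore tests.
\begin{enumerate}
\item The other four $(2+)$ coefficients, all five $(3+)$ coefficients, and
$\alpha_1^{(2-)}=1+\frac{11}{6}X_A+X_A^2$ coincide with those of Ref.~\cite{BDF}. The value
$110/3$ tests the Bondi dipole at NNLO.
\item Equation~\eqref{exact} gives $1+3u^2/(1-3u)$, $f/(1-3u)$ and $f[1+\frac83u^2/(1-3u)]$ for
$(2+)$, $(2-)$ and $(3+)$, as in Refs.~\cite{BDF,Akcay}.
\item At NLO the three configurations give three conditions on two unknowns. They are compatible
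for every $\ell$, because
$\alpha_{10}+\alpha_{11}=3\ell-\frac72+3T_e=\varphi_1+\frac32$ identically.
\item The denominator $2\ell+3$ arises from terms in $m_A^2$ and should not appear in
$\alpha_{21}$. It occurs with the same coefficient $15/4$ in Eqs.~\eqref{a22} and \eqref{phi2},
which come from unrelated calculations, and it cancels.
\item Applied to the growing mode with $\ell=m=2$, the series of Appendix~\ref{app:heavy} give
$1-\frac{107}{42}u-\frac{2173}{1512}u^2$. These are the 1PN and 2PN terms of the test-mass
quadrupolar waveform~\cite{LRR}.
\end{enumerate}

\section{Conclusions}
\label{sec:end}

\paragraph*{Gravitoelectric terms.}
The NNLO amplification factor, previously known for $\ell=2,3$, is given for all $\ell$ and all
mass ratios by Eqs.~\eqref{main} and \eqref{alphas}.

\paragraph*{Gravitomagnetic terms.}
The NLO factor is given for all $\ell$ by Eq.~\eqref{mag}. Its $X_A^2$ coefficient is always
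one.

\paragraph*{Resummation.}
The 0GSF term is known exactly for every multipole, and the order of its light-ring pole grows
with $\ell$. Equation~\eqref{combined} can replace the choice $\hat A^{(\ell+)}=1$ for $\ell\ge4$
in existing models.

\paragraph*{Open points.}
We have not computed the strong-field 1GSF terms for $\ell\ge4$ or the 2GSF exponent $p$. Nor
have we generated waveforms, so the effect of the new terms on the agreement with numerical
relativity remains to be measured.

\appendix

\section{Dependence on the masses}
\label{app:mass}

{\it From invariants to potentials.} To first order in the tidal coefficients, the change of the
Hamiltonian at fixed angular momentum is minus the tidal Lagrangian, evaluated on the point-mass
solution. This gives~\cite{BDF,BD14}
\be
\hat A^{(\ell\pm)}=\mathcal K\,\hat J_{\ell\pm},\qquad
\hat J_{\ell\pm}=\frac{J_{\ell\pm}}{J^{\rm N}_{\ell\pm}},\qquad
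J^{\rm N}_{\ell+}=\frac{\ell!\,(2\ell-1)!!\,m_B^2}{r^{2\ell+2}},\qquad
J^{\rm N}_{\ell-}=\frac{8(\ell+1)}{\ell}\,u\,J^{\rm N}_{\ell+}.
\ee
Here $\mathcal K=h\,z_A\tilde A^{1/2}$, where $h=H_{\rm EOB}/M$, $z_A=d\tau_A/dt$, and
$\tilde A=A_0+\frac12uA_0'$ with $A_0=1-2u+2\nu u^3+\dots$ the point-mass potential. The first
law~\cite{LBW}, $z_A=\partial H_{\rm EOB}/\partial m_A$ at fixed angular momentum, yields
$hz_A=X_A+X_B\tilde A^{1/2}+\ord(\nu u^3)$. Writing $x_{A,B}=m_{A,B}/r$, so that $u=x_A+x_B$, we
obtain
\be
\mathcal K=X_A\sqrt{1-3u}+X_B(1-3u)+\ord(\nu u^3)=1-3u+\tfrac32x_A-\tfrac98x_Au+\ord(u^3).
\label{K}
\ee

{\it Polynomial form.} In harmonic coordinates, the order-reduced 2PN metric is Poincar\'e
covariant and polynomial in the masses and velocities~\cite{BFP}. So is its regular part near
$A$, from which the moments \eqref{moments} are computed~\cite{BDF}. Take the frame in which $A$
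is momentarily at rest, and let $B$ move at distance $r_h$ with speed $v$ perpendicular to the
separation. Then $r_h^{2\ell+2}J_{\ell+}/m_B^2$ is a polynomial in $m_A/r_h$, $m_B/r_h$ and
$v^2$, whose degree is the PN order. Since $H_L$ is odd under time reversal,
$r_h^{2\ell+2}J_{\ell-}/m_B^2$ is $v^2$ times such a polynomial.

For a circular orbit this frame is reached by a boost perpendicular to the separation. The boost
preserves $r_h$ and gives $v=r_h\Omega/(1+\nu r_h^2\Omega^2)$ at the order needed. With
$u_h=M/r_h$, the orbital frequency obeys~\cite{LRR,BD14}
\be
(M\Omega)^2=u_h^3\big[1+(\nu-3)u_h+(6+\tfrac{41}{4}\nu+\nu^2)u_h^2\big]
=u^3\big[1+\nu u+(\nu^2-\tfrac{15}{4}\nu)u^2\big].
\ee
Hence, up to third-order terms,
\be
r/r_h=1+u+u^2-6x_Ax_B,\qquad v^2=u-2u^2-x_Ax_B .
\label{kin}
\ee
Equations~\eqref{K} and \eqref{kin} are polynomial in $x_A$ and $x_B$. This has three
consequences.
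\begin{enumerate}
\item[(a)] Through NNLO, $\hat A^{(\ell+)}$ is a quadratic polynomial in $x_A,x_B$. This is the
form \eqref{main}.
\item[(b)] Since $v^2/u=1-2u-\nu u$, the sum $\alpha_1^{(\ell-)}+\nu$ is linear in $X_A$. It is
fixed by its values at $X_A=0$ and $1$.
\item[(c)] The polynomial in (a) gives $J_{\ell+}$ for masses of either sign and for any
configuration with transverse or zero relative velocity that satisfies the second of
Eqs.~\eqref{kin}. The first equation then serves as the definition of $r$.
\end{enumerate}

{\it Identifying the moments.} Below we read tidal moments off a deformed Schwarzschild field of
mass $m_A$. Any such definition that reduces to Eq.~\eqref{moments} at $m_A=0$ differs from the
regularized moments by local terms. Each is $m_A^k$ times a monomial in the moments and their
time derivatives, of total derivative order $\ell+k$. Under inversion of all four local
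coordinates, a monomial of order $n$ changes by $(-1)^n$, so $k$ is even. For $k=2$ the monomial
is either $\ddot G_L$ or nonlinear, and its relative size is $m_A^2\Omega^2$ or $m_A^2m_B/r^3$.
Both are $\ord(u^3)$, and the same counting holds for $H_L$. All these definitions therefore
agree through NNLO.

\section{Expansion of $T_\ell$}
\label{app:T}

Put $q=\sqrt{1+2\tau}$. Iterating Eq.~\eqref{ode} gives $s=q^2+s_1+s_2+\dots$, with
\begin{align}
s_1&=b(q-1)^2+\tfrac14e(q^2-1)^2,\nn\\
s_2&=\tfrac13c(q-1)^2(2q+1)-\tfrac14be\,(q-1)^4q^{-1}
-b^2\big(\tfrac12q^2-3q+\tfrac32+q^{-1}+3\ln q\big).
\end{align}
Then $s^{-5/2}=q^{-5}-\frac52q^{-7}(s_1+s_2)+\frac{35}{8}q^{-9}s_1^2+\dots$. The normalized
derivative in Eq.~\eqref{Tdef} sends $q^{-n}$ to $\pi_n=\prod_{j=0}^{\ell-3}(n+2j)/(5+2j)$.
Differentiating in $n$ shows that it sends $q^{-7}\ln q$ to $-\pi_7S_\ell$. Therefore
\begin{align}
T_e&=-\tfrac58(\pi_3-2\pi_5+\pi_7), &
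T_{ee}&=\tfrac{35}{128}(\pi_1-4\pi_3+6\pi_5-4\pi_7+\pi_9),\nn\\
T_b&=-\tfrac52(\pi_5-2\pi_6+\pi_7), &
T_{be}&=\tfrac{5}{16}(7\pi_3-12\pi_4-15\pi_5+40\pi_6-15\pi_7-12\pi_8+7\pi_9),\nn\\
T_c&=-\tfrac56(2\pi_4-3\pi_5+\pi_7), &
T_{bb}&=\tfrac58(9\pi_5-40\pi_6+48\pi_7-24\pi_8+7\pi_9-12\pi_7S_\ell).
\end{align}
Inserting $\pi_5=1$, $\pi_6=3Q_\ell/8$ and $\pi_{n+2}=\pi_n(n+2\ell-4)/n$ gives
Eq.~\eqref{Tcoef}.

\section{Light deformable body}
\label{app:light}

An STF tensor is determined by its contractions with the complex null vectors
$k=e_1+ie_2\cos\psi+ie_3\sin\psi$, where $e_a$ is an orthonormal triad. On these vectors the
normalized solid harmonics equal $e^{im\psi}[(\ell+m)!(\ell-m)!]^{-1/2}$, up to phases and a
common factor. Fixing this factor with the $m=0$ tensor gives
\be
G_LG^L=\frac{\ell!}{(2\ell-1)!!}\,\|G_Lk^L\|^2 .
\ee
Follow the complex null geodesic that leaves the body with tangent $k$ and affine parameter
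$\lambda$, and parallel transport the four-velocity $u_A$ along it. Equation~\eqref{moments}
becomes
\be
G_Lk^L=\frac{d^{\ell-2}\mathcal G}{d\lambda^{\ell-2}}\bigg|_{\lambda=0},\qquad
\mathcal G(\lambda)=-C(k,u_A,k,u_A),
\label{gen}
\ee
and likewise for $H_L$ with $\mathcal H=2C^*(k,u_A,k,u_A)$. Only Taylor coefficients at
$\lambda=0$ are involved.

For $X_A\to0$ the metric is Schwarzschild, with areal radius $R$. Its Weyl spinor is proportional
to $R^{-5}\chi_{(AB}\chi_{CD)}$, where $\chi_{AB}$ is the Killing spinor. Write
$k=\xi\tilde\xi$ with parallel spinors. Because $k\cdot u_A=0$, the self-dual part of
$k\wedge u_A$ is a constant multiple of $\xi^A\xi^B$, and $\chi_{AB}\xi^A\xi^B$ is
conserved~\cite{WP}. The same holds for the anti-self-dual part. Hence $\mathcal G$ and
$\mathcal H$ are both proportional to $R(\lambda)^{-5}$, a scaling familiar from Penrose
limits~\cite{HSS}.

Use units $r=1$. Take $e_1$ radial, $e_2$ along the motion and $e_3$ normal to the orbit. The
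body has speed $\beta$ relative to static observers, and $\Gamma^2=(1-\beta^2)^{-1}=f/(1-3u)$.
Boosting the static tidal field gives, up to the sign of $\mathcal H$,
\be
\mathcal G(0)=3M\Gamma^2(1+\beta^2\sin^2\psi),\qquad
\mathcal H(0)=12iM\Gamma^2\beta\sin\psi .
\ee
The geodesic obeys $\dot R^2=E^2-L^2(R-2u)/R^3$, with
\be
\dot R(0)=\sqrt f,\qquad E^2=-u\Gamma^2\cos^2\psi,\qquad L^2=-\Gamma^2(1-\beta^2\sin^2\psi).
\ee
Thus $s=R^2$ satisfies $\ddot s=2E^2-2uL^2s^{-3/2}$. In terms of $\tau=\sqrt f\,\lambda$, this is
Eq.~\eqref{ode} with the parameters \eqref{ebprobe}. It follows that
$G_Lk^L=\frac13(-1)^\ell(2\ell-1)!!\,f^{(\ell-2)/2}\,\mathcal G(0)\,T_\ell$, and similarly for
$H_L$. With $\mathcal K=1-3u$, this proves Eq.~\eqref{exact}.

The Fourier coefficients of $F=(1+\beta^2\sin^2\psi)T_\ell$ are
\be
F_0=1+P_1u+P_2u^2+\ord(u^3),\qquad F_{\pm2}=-\tfrac14(1+T_e)u+\ord(u^2),
\ee
with $P_i$ as in Eq.~\eqref{P}, and all others are $\ord(u^2)$. Since
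$f^\ell/(1-3u)=1+(3-2\ell)u+(2\ell^2-8\ell+9)u^2+\dots$, Eqs.~\eqref{a10} and \eqref{a20}
follow. In $T_\ell\sin\psi$ the harmonics $m=\pm1$ acquire the factor $1+(T_b-T_e/4)u$, which
gives the first bracket of Eq.~\eqref{mag}.

To prove Eq.~\eqref{pole}, note that $\delta=e+b=\beta^2\sin^2\psi$ stays bounded as $u\to1/3$,
while $(1-3u)b\to\frac13\cos^2\psi$. Put $s=1+b^{-1/2}\Xi(\theta)$ with $\theta=\sqrt b\,\tau$.
Then
\be
\Xi''+3\Xi=b^{-1/2}\big(2\delta+\tfrac{15}{4}\Xi^2\big)+\ord(b^{-1}),\qquad
T_\ell\propto b^{(\ell-3)/2}\,\partial_\theta^{\ell-2}
\big[\Xi-\tfrac74b^{-1/2}\Xi^2+\ord(b^{-1})\big]_{\theta=0}.
\ee
At leading order $\Xi=(2/\sqrt3)\sin\sqrt3\theta$. For odd $\ell$, the leading term of $T_\ell$
is thus a nonzero multiple of $b^{(\ell-3)/2}$. For even $\ell\ge4$ that term vanishes, and the
next is $b^{(\ell-4)/2}(C+C'\delta)$. Here $C'\neq0$, because $\delta$ enters only through the
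term $\frac23b^{-1/2}\delta\,(1-\cos\sqrt3\theta)$ of $\Xi$. In both cases
$(1-3u)^{\lfloor(\ell-3)/2\rfloor}T_\ell$ tends to a nonzero trigonometric polynomial. The norm
\eqref{norm} is positive definite, so the pole has order $1+2\lfloor(\ell-3)/2\rfloor=n_\ell$.

\section{Heavy deformable body}
\label{app:heavy}

For $X_A\to1$, body $B$ is a test mass in the Schwarzschild field of $A$. The tidal moments are
the amplitudes of the growing modes inside the orbit. By Green's identity, each amplitude is the
overlap of the source with the corresponding decaying mode $h_{\mu\nu}$, divided by a Wronskian.
The overlap is proportional to $m_B(1-3u)^{-1/2}h_{\mu\nu}K^\mu K^\nu$ at the orbit, where
$K^\mu\partial_\mu=\partial_t+\Omega\partial_\phi$.

We normalize both modes by their leading powers of $r$. The Wronskian and the conversion to
Eq.~\eqref{moments} then depend on $\omega=m\Omega$ only at order $(M\omega)^2=\ord(u^3)$; see
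Appendix~\ref{app:mass}. With time-symmetric boundary conditions, the growing series mixes into
the outer solution only through tails, at 4PN order or beyond. The remaining constant is fixed by
the LO limit. Since $\mathcal K=\sqrt{1-3u}$,
\be
\hat A^{(\ell\pm)}\big|_{X_A=1}=(1-3u)^{-1/2}\,\big\langle|\Phi_\pm|^2\big\rangle_\pm ,
\label{heavy}
\ee
where $\Phi_\pm$ is $h_{\mu\nu}K^\mu K^\nu$ divided by its LO value. The averages run over $m$,
with equatorial weights $|Y_{\ell m}|^2$ for $+$ and $|\partial_\theta Y_{\ell m}|^2$ for $-$. By
the addition theorem, $\langle e^{im\psi}\rangle_+$ is the Legendre polynomial of degree $\ell$
at $\cos\psi$, and $\langle e^{im\psi}\rangle_-$ is its normalized derivative. With
$\Lambda=\ell(\ell+1)$,
\be
\langle m^2\rangle_+=\Lambda/2,\qquad \langle m^4\rangle_+=\Lambda(3\Lambda-2)/8,\qquad
\langle m^2\rangle_-=(\Lambda-2)/4 .
\ee

{\it Even parity.} In Regge--Wheeler gauge~\cite{RW,Zerilli}, omit the factor
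$Y_{\ell m}e^{-i\omega t}$ and write $h_{tt}=f^2h_{rr}=fH$, $h_{tr}=-i\omega rw/f$ and
$h_{\theta\theta}=r^2(H-D)$. With $\vartheta=r\partial_r$ and $\eta=\omega^2r^2$, the vacuum
equations are
\be
(f\vartheta-u)(H-D)-fD=\tfrac12\Lambda w,\qquad (\vartheta+1)w=2H-D,\qquad
f^2\vartheta D=-2ufH-\eta w .
\ee
Insert $(H,D)=r^n\sum(H_{ij},D_{ij})u^i\eta^j$, with $n(n+1)=\Lambda$, $H_{00}=1$ and $D_{00}=0$.
At each order the third equation gives $D_{ij}$, and the first two give $H_{ij}$ and $w$:
\begin{align}
H_{10}&=-n, & D_{10}&=-\frac{2}{n-1},\nn\\
H_{01}&=-\frac{n+9}{2(n+1)(2n+3)}, & D_{01}&=-\frac{2}{(n+1)(n+2)},\nn\\
H_{20}&=\frac{(n-2)(n^2+1)}{2n-1}, & D_{20}&=2,\nn\\
H_{11}&=\frac{n^5+3n^4-27n^3-35n^2+2n-24}{2n(n-1)(n+1)^2(2n+3)}, &
D_{11}&=\frac{4n^3-13n^2+5n-6}{n(n^2-1)(2n+3)},\nn\\
H_{02}&=\frac{n^2+19n+50}{8(2n+5)}\,D_{02}, & D_{02}&=\frac{1}{(n+1)(n+2)(2n+3)} .
\end{align}
The remaining, algebraic, field equation is the vanishing of a first integral. It holds for
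generic $n$, because the series then has no $r$-independent term. By continuity it holds for the
decaying mode $n=-\ell-1$, where the coefficients above are finite.

On the orbit $\eta=m^2u$ and $\Phi_+=r^{-n}[(1-u)H-uD]$. Therefore
\be
\Phi_+=1+(\ell+H_{01}m^2)u+(\Phi_{20}+\Phi_{11}m^2+H_{02}m^4)u^2+\dots,
\ee
where $\Phi_{20}=H_{20}-H_{10}-D_{10}$ and $\Phi_{11}=H_{11}-H_{01}-D_{01}$. Writing
$\langle\Phi_+^2\rangle_+=1+\varphi_1u+\varphi_2u^2+\dots$, we find
\be
\varphi_1=2\ell+\Lambda H_{01},\qquad
\varphi_2=\ell^2+2\Phi_{20}+\Lambda(\ell H_{01}+\Phi_{11})
+\tfrac18\Lambda(3\Lambda-2)(H_{01}^2+2H_{02}).
\ee
At $n=-\ell-1$ these reduce to Eqs.~\eqref{phi1} and \eqref{phi2}. Equation~\eqref{heavy} now
gives $\alpha_{10}+\alpha_{11}=\varphi_1+\frac32$, which is Eq.~\eqref{a11}, and also
Eq.~\eqref{a21}.

{\it Odd parity.} Here $h_{t\phi}\propto f\,\partial_r(rZ)\,\partial_\theta Y_{\ell m}$ on the
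equator, where $Z$ obeys the Regge--Wheeler equation
\be
[\vartheta(\vartheta-1)-\Lambda]Z=2u(\vartheta-3)(\vartheta+1)Z-\eta Z/f .
\ee
Its decaying solution gives
\be
Z=r^{-\ell}\Big[1+\frac{(\ell-1)(\ell+3)}{\ell+1}u+\frac{\eta}{2(2\ell-1)}+\dots\Big],\qquad
\Phi_-=1+\Big[\frac{(\ell-1)(\ell+2)}{\ell+1}+\frac{(\ell-3)m^2}{2(\ell-1)(2\ell-1)}\Big]u+\dots
\ee
Equation~\eqref{heavy} then yields the second bracket of Eq.~\eqref{mag}. With statement (b) of
Appendix~\ref{app:mass}, this completes the derivation of that equation.

\section{The self-accelerating pair}
\label{app:bondi}

{\it The solution.} It remains to find $\alpha_{22}$. Consider the static Weyl metric
\be
ds^2=-e^{2U}dt^2+e^{-2U}\big[e^{2\gamma}(d\rho^2+dz^2)+\rho^2d\phi^2\big],\qquad
\gamma_\rho=\rho(U_\rho^2-U_z^2),\quad \gamma_z=2\rho U_\rho U_z ,
\ee
where $U$ is the Newtonian potential of three rods of density $1/2$~\cite{IK}. Rod $A$ is
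centered at $z=0$ and has mass parameter $m_A$. Rod $B$ is centered at $z=-1$, which fixes the
unit of length, and has mass parameter $y$. The third rod is semi-infinite and has potential
$\frac12\ln(1+2gz)$ on the axis. By itself it describes flat space in a uniformly accelerated
frame. All quantities are expanded in $y$.

The axis is free of struts if, for each finite rod, the potential of the other sources takes the
same value $U_*$ at both ends. The physical mass is then the mass parameter times
$e^{-U_*}$~\cite{GH}. We add a constant to $U$ so that $U_*=0$ for $A$. Up to $\ord(y^3)$, the
two equilibrium conditions and the value of $U_*$ for $B$ are
\be
g=-y,\qquad m_A=\frac{g}{1-2g}=-y+2y^2,\qquad
\ln\frac{y}{m_B}=y-m_A+\tfrac12\ln(1-2g)=3y-3y^2 .
\label{equil}
\ee

This spacetime contains two freely falling bodies, both at rest on a slice of time symmetry. In
the near zone it is therefore the PN two-body solution, up to a homogeneous solution that
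represents an external tidal field. Such a field is fixed by matching at the only large scale,
$1/|g|$, and it vanishes with the masses. Its $\ell$-pole is thus $\ord(yg^{\ell+1})$, of
relative order $y^{\ell+1}$, which is beyond NNLO. Equation~\eqref{equil} also gives
$m_A+m_B=m_Am_B+\ord(y^3)$. This is the second of Eqs.~\eqref{kin} with $v=0$, so statement (c)
of Appendix~\ref{app:mass} applies. Since $u=-x_A^2+\ord(y^3)$,
\be
\mathcal K\hat J_{\ell+}=1+\alpha_{11}x_A+(\alpha_{22}-\alpha_{10})x_A^2,\qquad
\mathcal K=1+\tfrac32x_A+3x_A^2 .
\label{match}
\ee

{\it Effect of the mass of $A$.} Let the potential external to $A$ be $\sum_nU_nz^n$ on the axis.
Then $U_0$ and $U_1$ are $\ord(y^3)$, and $U_n=(-1)^{n+1}y+\ord(y^2)$ for $n\ge2$. By dimensional
analysis, $G_L$ is a sum of terms $m_A^kU_{n_1}\cdots U_{n_j}$ with $\sum n_i=\ell+k$. Each has
relative order $y^{k+j-1}$, and the reflection $z\to-z$ requires $k$ to be even. Through NNLO,
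$G_L$ is therefore its value at $m_A=0$, corrected by
$U_\ell\to U_\ell+\xi_\ell m_A^2U_{\ell+2}$ for some number $\xi_\ell$.

This number can be computed in linear theory, where $G_L$ is proportional to the $\ell$-pole of
the Gaussian curvature $\mathcal R$ of the horizon; compare Ref.~\cite{DL}. With $\zeta=z/m_A$,
the horizon metric is $4m_A^2(d\zeta^2/W+Wd\phi^2)$, where
$W=(1-\zeta^2)\exp(-2\sum_nU_nz^n)$~\cite{GH}. Hence
\be
4m_A^2\,\delta\mathcal R=\sum_nU_nm_A^n\big[n(n-1)\zeta^{n-2}-(n+1)(n+2)\zeta^n\big].
\ee
In the basis of monic Legendre polynomials, the degree-$\ell$ component of $\zeta^{\ell+2}$ is
$(\ell+1)(\ell+2)/[2(2\ell+3)]$. Comparing the terms $n=\ell+2$ and $n=\ell$ gives
\be
\xi_\ell=\frac{(\ell+3)(\ell+4)}{2(2\ell+3)}-1=\frac{\ell^2+3\ell+6}{2(2\ell+3)} .
\ee
The mass of $A$ thus multiplies $G_L$ by $1+\xi_\ell y^2$.

{\it The moments at $m_A=0$.} We apply Eq.~\eqref{gen} to the metric without rod $A$. By
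axisymmetry one null direction suffices. Its geodesic is the line $\rho=iz$ in a slice of
constant $t$. Along this line, with primes denoting $d/dz$,
\be
\gamma'=zU'^2,\qquad \frac{d}{d\lambda}=e^{2(U-\gamma)}\frac{d}{dz},\qquad
\mathcal G=-e^{-U}\frac{d^2e^U}{d\lambda^2}=-e^{4(U-\gamma)}\big(U''+3U'^2-2zU'^3\big).
\ee
Now put $q=\sqrt{1+2z}$. The potential of the two remaining rods on the line is
\be
U=y(1-q^{-1})-\frac{y^3}{24}\big(3q^{-1}+2q^{-3}+3q^{-5}-8\big)
+\ln\frac{1+\sqrt{1+4gz}}{2}+\dots
\ee
With $g=-y$, and through relative order $y^2$,
\begin{align}
U-\gamma&=y\big(\tfrac32-\tfrac12q^2-q^{-1}\big)
+y^2\big(-\tfrac12q^4+q^2+q-\tfrac{21}{8}+q^{-1}+\tfrac14q^{-2}-\tfrac18q^{-4}\big),\nn\\
U''+3U'^2-2zU'^3&=-\frac{3y}{q^5}\Big[1+y(2q^2-q^{-1})
+y^2\big(4q^4-4q^2-q+\tfrac18+q^{-1}+\tfrac34q^{-2}+\tfrac98q^{-4}\big)\Big].
\end{align}
Define $s$ by $\mathcal G=3y(1+y+2y^2)\,s^{-5/2}$. Then
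\begin{align}
s&=q^2-2y(q^2-q)+y^2\big(-2q^3+\tfrac{27}{4}q^2-6q+\tfrac32-\tfrac14q^{-2}\big),\nn\\
\tfrac12\,ds/d\lambda&=1+y(1-q^2-q^{-1})+y^2\big(q^2-\tfrac12q^4+\tfrac12q^{-2}\big).
\end{align}
Eliminating $q$ gives
\be
\tfrac14(ds/d\lambda)^2=1+2y(1-s-s^{-1/2})+y^2(1-4s+6s^{1/2}).
\ee
In terms of $\tau=(1-y+y^2)\lambda$, this is the first integral of Eq.~\eqref{ode} with
\be
e=-2y-8y^2,\qquad b=y+2y^2,\qquad c=3y^2 .
\ee
So $T_\ell=1+B_1y+B_2y^2$, with $B_i$ as in Eq.~\eqref{B}.

{\it Matching.} Collecting the factors,
\be
\hat J_{\ell+}^{1/2}=r^{\ell+1}\,\frac{y}{m_B}\,(1+y+2y^2)(1-y+y^2)^{\ell-2}(1+\xi_\ell y^2)\,T_\ell ,
\ee
or, by Eq.~\eqref{equil},
\be
\tfrac12\ln\hat J_{\ell+}=(\ell+1)\ln r+(6-\ell+B_1)\,y
+\Big(\frac{\ell-5}{2}+\xi_\ell+B_2-\frac{B_1^2}{2}\Big)y^2 .
\label{lnJ}
\ee
The radius $r$ does not depend on $\ell$, so we fix it with the quadrupole. For $\ell=2$ we have
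$\alpha_{10}=0$ and $\alpha_{11}=5/2$, and we take $\alpha_{22}=337/28$ from Ref.~\cite{BDF}.
Equation~\eqref{match} then gives $\frac12\ln\hat J_{2+}=\frac12x_A+\frac{197}{56}x_A^2$.
Comparing with Eq.~\eqref{lnJ} and using $x_A=m_A/r$,
\be
\ln r=-\tfrac32y+\tfrac{11}{8}y^2,\qquad y=-x_A+\tfrac12x_A^2 .
\ee
Substituting back for general $\ell$, we obtain
\be
\ln(\mathcal K\hat J_{\ell+})=a\,x_A
+\Big(\frac{30\ell+3}{8}-\frac a2+2\xi_\ell+2B_2-B_1^2\Big)x_A^2,\qquad
a=5\ell-\tfrac{15}{2}-2B_1 .
\ee
Comparison with Eq.~\eqref{match} at first order gives $\alpha_{11}=a$, a second derivation of
Eq.~\eqref{a11}. At second order it gives Eq.~\eqref{a22}. This completes the derivation of
Eq.~\eqref{main}.

\end{document}
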